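# A Short Proof of the Dichotomy for Counting CSP with Complex Weights

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of the theorem of Cai and Chen that #CSP($\mathcal F$) is either in polynomial time or #P-hard for every finite set $\mathcal F$ of functions with algebraic complex values. The proof uses a single condition: in every matrix defined by a gadget over $\mathcal F$ and its complex conjugate, any two rows are linearly dependent or orthogonal.

When the condition fails, we reduce directly from counting independent sets. When it holds, the partition function is computed by a backtracking procedure that learns from its earlier calls. No earlier dichotomy theorem or CSP algorithm is used as a black box.

## 1 Introduction

By Ladner's theorem [14], NP contains problems of intermediate complexity unless P = NP. Constraint satisfaction problems over a fixed finite language are a large class in which this does not happen [2, 19]. The same is true of their counting versions, even with complex weights. This paper asks how much machinery that fact requires.

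Fix a domain $D=[d]$ and a *language* $\mathcal F$, that is, a finite set of complex-valued functions on powers of $D$. An instance $I$ of #CSP($\mathcal F$) has variables $x_1,\dots,x_n$ and a list of constraints $(f,i_1,\dots,i_r)$, where $f\in\mathcal F$ has arity $r$. Constraints and indices may repeat. The task is to compute

$$Z(I)=\sum_{\mathbf x\in D^n}F_I(\mathbf x),\qquad\text{where}\quad F_I(\mathbf x)=\prod_{(f,i_1,\dots,i_r)\in I}f(x_{i_1},\dots,x_{i_r}).$$

These problems were classified in several steps.

> **Graph homomorphisms**: For one symmetric binary function, dichotomies are due to Dyer and Greenhill [10] for $\{0,1\}$ values, Bulatov and Grohe [6] for nonnegative values, Goldberg, Grohe, Jerrum and Thurley [12] for real values, and Cai, Chen and Lu [8] for complex values.
>
> **Unweighted and nonnegative #CSP**: Bulatov [1] classified all $\{0,1\}$-valued languages. Dyer and Richerby [11] found a more elementary proof, and Cai, Chen and Lu [9] treated nonnegative weights.
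>
> **Complex-weighted #CSP**: Cai and Chen [7] settled the general case with three conditions, called Block Orthogonality, Type Partition and Mal'tsev. Liu and Meng [17] recently showed that the first implies the other two and is decidable. They rely on [7] for the dichotomy itself.

We give a new proof of the general result.

**Theorem 1** (main; Cai and Chen [7]). *For every language $\mathcal F$ with algebraic complex values, #CSP($\mathcal F$) is solvable in polynomial time or is #P-hard.*

The proof in [7] builds on the hardness theorems of Bulatov and Grohe [6] and of Bulatov and Dalmau [5], and on the witness-function algorithms of [11]. It adds a purification of the weights, a hardness proof for each of the three conditions, and algorithms for permuting, merging and splitting witness functions. Our proof replaces all of this with one hardness reduction and one recursive procedure. Beyond linear algebra, the only result it quotes is the #P-hardness of counting independent sets. Section 7 also recovers the theorem in its three-condition form.

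**Proof Sketch**

Interpolation lets us add the conjugate of every function to $\mathcal F$. We can then form the Gram matrix of the rows of any gadget and, by interpolating again, the squared cosines of the angles between them. Suppose some squared cosine lies strictly between $0$ and $1$. Two closest nonparallel rows then act as a Boolean domain, on which we can count independent sets.

Otherwise, rows are always dependent or orthogonal. A classical argument then gives a Mal'tsev operation that preserves the support of every gadget. Cancellation causes no trouble here, because we can sum $|W|^2$ in place of $W$.

The algorithm sums over the tree of partial assignments. At each node, the values of the $d$ children form a vector. If this vector is known up to a scalar, one recursive call suffices in place of $d$. This observation comes from [7], where all such vectors are determined in advance. We learn them during the recursion instead. We give each node one of polynomially many *labels*, which determines its vector up to a scalar. If the vector is zero, the label records the point at which the contributions to it vanish. The nodes with a given depth and label form a set closed under the Mal'tsev operation, and such a set can be learned with only $O(n)$ failures to recognize a member. The recursion branches only at these failures, so it has polynomial size.

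Several ingredients are borrowed.

- Lemma 2 is a multivariate form of the interpolation in [10, 6, 7].
- Our condition is a complex analogue of the balance conditions in [11, 9, 16]. Pairing a function with its conjugate is a familiar device for Holant problems; see [13].
- Section 5 follows the standard passage from rectangularity to a Mal'tsev operation [5, 11], and encodes row dependence as a support, as in [7]. Liu and Meng [17] take a similar route, controlling cancellation with the Skolem–Mahler–Lech theorem. They also derive Type Partition from the Mal'tsev condition, which is our Lemma 4(i).
- Lemma 3 is a version of the learning algorithm of Bulatov, Chen and Dalmau [3], based on the signatures of [4]. The update it uses also appears in [15].

To our knowledge, the direct reduction in Section 4 and the labeled recursion in Section 6 are new.

## 2 Preliminaries

### 2.1 Notation

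For $F:D^n\to\mathbb C$, let $\operatorname{supp}F=\{\mathbf x:F(\mathbf x)\ne0\}$. For $0\le t\le n$, let

$$F^{[t]}(\mathbf x)=\sum_{\mathbf y\in D^{n-t}}F(\mathbf x,\mathbf y),\qquad\mathbf x\in D^t.$$

In particular $Z(I)=F_I^{[0]}(\epsilon)$, where $\epsilon$ is the empty tuple. We write $\circ$ for concatenation. A tuple *extends* each of its prefixes, including itself.

Splitting the variables of $F$ into two groups turns it into a matrix $F(\mathbf x,\mathbf y)$ with rows $F(\mathbf x,*)$. When no split is specified, the second group is the last variable alone. The *direction* of a nonzero vector is its scalar multiple whose first nonzero entry is $1$. For $n\ge1$, put

$$\Omega_F=\{(\mathbf x,\mathbf x')\in D^{n-1}\times D^{n-1}: F(\mathbf x,*),F(\mathbf x',*)\text{ are nonzero and have the same direction}\}.$$

All weights are algebraic and the language is fixed. Each computation therefore takes place in a fixed number field, whose elements we encode by their rational coordinates in a fixed basis. Arithmetic, equality testing and solving linear systems take polynomial time. We write $\le_T$ for polynomial-time Turing reducibility.

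Our source of hardness is the following result, stated in [18] in the equivalent form of monotone 2-SAT.

**Theorem 2** (Valiant [18]). *Counting the independent sets of a graph is #P-hard.*

### 2.2 Gadgets and Interpolation

Let $\mathcal W(\mathcal F)$ be the set of all functions $F_I^{[t]}$, where $I$ is an instance of #CSP($\mathcal F$), possibly with no constraints. We call $I$ a *gadget* for $F_I^{[t]}$.

**Lemma 1.** *The set $\mathcal W(\mathcal F)$ is closed under products, under summing out variables, and under substitutions $W\mapsto W(y_{i_1},\dots,y_{i_t})$, which may permute, identify or add variables. For finite $\mathcal G\subseteq\mathcal W(\mathcal F)$, we have #CSP($\mathcal G$) $\le_T$ #CSP($\mathcal F$).*

*Proof.* Sums and substitutions are performed on the gadget. For a product, take the union of two gadgets, keeping their summed variables disjoint. For the reduction, replace each constraint by its gadget, with fresh summed variables. $\square$

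**Lemma 2** (Joint Counting). *Fix $\mathcal F$ and $s$. Given instances $I_1,\dots,I_s$ on the same variables, let*

$$N(c_1,\dots,c_s)=\big|\{\mathbf x:F_{I_j}(\mathbf x)=c_j\text{ for all }j\in[s]\}\big|.$$

*With an oracle for #CSP($\mathcal F$), we can list in polynomial time all $\mathbf c\in(\mathbb C\setminus\{0\})^s$ with $N(\mathbf c)>0$, together with the numbers $N(\mathbf c)$.*

*Proof.* Suppose each instance has at most $m$ constraints. Let $C$ be the set of products of at most $m$ nonzero values of functions in $\mathcal F$. There are only constantly many such values, so $C$ can be listed in polynomial time. It contains every nonzero value of every $F_{I_j}$.

For each $\mathbf e\in\{1,\dots,|C|\}^s$, query the instance consisting of $e_j$ copies of the constraints of $I_j$, for all $j$. The answer is

$$\sum_{\mathbf c\in C^s}N(\mathbf c)\,c_1^{e_1}\cdots c_s^{e_s}.$$

This gives a linear system of polynomial size in the unknowns $N(\mathbf c)$. Its matrix is the $s$-th Kronecker power of the nonsingular Vandermonde matrix $(c^e)_{1\le e\le|C|,\,c\in C}$, so we can solve it. $\square$

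**Corollary 1.** *Let $\chi$ be a homomorphism from the multiplicative group generated by the nonzero values of $\mathcal F$ to the nonzero algebraic numbers, and set $\chi(0)=0$. Then #CSP($\mathcal F\cup\{\chi\circ f:f\in\mathcal F\}$) $\le_T$ #CSP($\mathcal F$).*

*Proof.* An instance of the first problem defines a function $F_{I_1}\cdot(\chi\circ F_{I_2})$, where $I_1,I_2$ are instances over $\mathcal F$. Its sum is $\sum_{c_1,c_2\in C}N(c_1,c_2)\,c_1\chi(c_2)$. Each $c_2$ was listed as a product of values of $\mathcal F$, so $\chi(c_2)$ can be computed factor by factor. $\square$

For Theorem 1 we need only $\chi(c)=\overline c$ and $\chi(c)=1/c$.

### 2.3 Mal'tsev Operations and Tables

An operation $\varphi:D^3\to D$ acts on tuples coordinatewise. A set $S\subseteq D^t$ is *closed* under $\varphi$ if $\varphi(\mathbf u,\mathbf v,\mathbf w)\in S$ for all $\mathbf u,\mathbf v,\mathbf w\in S$. We call $\varphi$ a *Mal'tsev operation* if

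$$\varphi(a,b,b)=a\quad\text{and}\quad\varphi(a,a,b)=b\qquad\text{for all }a,b\in D.$$

For the rest of this section, fix such an operation.

**Lemma 3** (Tables). *There is a data structure, called a table, with two operations running in time polynomial in $t$. It can test a tuple of $D^t$, which it accepts or rejects, and it can insert a tuple that it currently rejects. Starting from the empty table:*

1. *if every inserted tuple lies in a closed set $S$, then so does every accepted tuple; and*
2. *at most $1+td^2$ insertions can occur.*

*Proof.* The empty table rejects everything. The first inserted tuple is stored as the *base*. There is also a *slot* for each $(i,a,b)\in[t]\times D\times D$, initially empty. When filled, it holds a pair $(\mathbf u,\mathbf v)$ of tuples that agree before position $i$ and have $u_i=a$ and $v_i=b$.

To test $\mathbf x$, set $\mathbf y$ equal to the base and go through $i=1,\dots,t$. Whenever $y_i\ne x_i$, inspect the slot $(i,y_i,x_i)$. If it is empty, reject. If it holds $(\mathbf u,\mathbf v)$, replace $\mathbf y$ by $\varphi(\mathbf y,\mathbf u,\mathbf v)$. By the two Mal'tsev identities, this leaves the positions before $i$ unchanged and makes $y_i=x_i$. If all positions are passed, then $\mathbf y=\mathbf x$ and we accept.

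To insert a rejected $\mathbf x$, run the test and put the current pair $(\mathbf y,\mathbf x)$ in the slot that caused the rejection. Every insertion after the first fills an empty slot, which proves 2. By induction, all stored tuples and all values of $\mathbf y$ lie in $S$, which proves 1. $\square$

### 2.4 Types

Let $h$ be a map defined on a set $R\subseteq D^s$. Its *kernel* is $\{(\mathbf z,\mathbf z')\in R^2:h(\mathbf z)=h(\mathbf z')\}$, viewed as a subset of $D^{2s}$. For $t\le s$, the *type* of $\mathbf x\in D^t$ is

$$T(\mathbf x)=\{h(\mathbf z):\mathbf z\in R\text{ extends }\mathbf x\}.$$

**Lemma 4.** *Suppose the kernel of $h$ is closed. Then* (i) *the types of any $\mathbf x,\mathbf y\in D^t$ are equal or disjoint, and* (ii) *for every $\mathbf v$, the set $\{\mathbf x\in D^t:\mathbf v\in T(\mathbf x)\}$ is closed.*

*Proof.* (i) Suppose $\mathbf z,\mathbf z'\in R$ extend $\mathbf x,\mathbf y$ respectively, and $h(\mathbf z)=h(\mathbf z')$. Let $\mathbf w\in R$ be any extension of $\mathbf y$. Applying $\varphi$ to the pairs $(\mathbf z,\mathbf z')$, $(\mathbf z',\mathbf z')$, $(\mathbf w,\mathbf w)$ shows that $(\varphi(\mathbf z,\mathbf z',\mathbf w),\mathbf w)$ is in the kernel. Its first component extends $\varphi(\mathbf x,\mathbf y,\mathbf y)=\mathbf x$, so $h(\mathbf w)\in T(\mathbf x)$. Thus $T(\mathbf y)\subseteq T(\mathbf x)$, and equality follows by symmetry.

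(ii) Let $\mathbf z_1,\mathbf z_2,\mathbf z_3\in h^{-1}(\mathbf v)$. Applying $\varphi$ to the three pairs $(\mathbf z_i,\mathbf z_1)$ gives $\varphi(\mathbf z_1,\mathbf z_2,\mathbf z_3)\in h^{-1}(\mathbf v)$. So $h^{-1}(\mathbf v)$ is closed, and hence so is its set of prefixes of length $t$. $\square$

## 3 A Dichotomy with a Single Condition

Let $\overline{\mathcal F}$ consist of the conjugates of the functions in $\mathcal F$, and put $\mathcal W^*=\mathcal W(\mathcal F\cup\overline{\mathcal F})$. This set is closed under conjugation as well as under the operations of Lemma 1. Our condition is the following.

> **Orthogonality**: For every $W\in\mathcal W^*$ and every split of its variables into two groups, any two rows of the resulting matrix are linearly dependent or orthogonal.

Here orthogonality refers to the inner product $\sum_a u_a\overline{v_a}$.

### 3.1 Hardness Part

Section 4 proves that the condition is necessary.

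**Lemma 5.** *If $\mathcal F$ violates the Orthogonality condition, then #CSP($\mathcal F$) is #P-hard.*

### 3.2 Algorithmic Part

The algorithm uses two consequences of the condition, which are derived in Section 5.

**Lemma 6.** *If $\mathcal F$ satisfies the Orthogonality condition, there is a Mal'tsev operation $\varphi$ such that, for every $F\in\mathcal W(\mathcal F)$ of positive arity:*

(a) *the nonzero rows $F(\mathbf x,*)\in\mathbb C^d$ have at most $d$ distinct directions; and*

(b) *$\operatorname{supp}F$ and $\Omega_F$ are closed under $\varphi$.*

Section 6 shows that these are enough.

**Lemma 7.** *If the conclusion of Lemma 6 holds for $\mathcal F$, then #CSP($\mathcal F$) is solvable in polynomial time.*

Theorem 1 follows from Lemmas 5, 6 and 7.

## 4 The Orthogonality Condition

*Proof of Lemma 5.* Suppose $W\in\mathcal W^*$, with rows indexed by $D^r$, has two rows that are neither dependent nor orthogonal. Its Gram matrix

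$$B(\mathbf x,\mathbf y)=\sum_{\mathbf z}W(\mathbf x,\mathbf z)\overline{W(\mathbf y,\mathbf z)}$$

belongs to $\mathcal W^*$. Obtain $B'$ from $B$ by inverting each nonzero entry, and define

$$A(\mathbf x,\mathbf y)=B(\mathbf x,\mathbf y)\,B(\mathbf y,\mathbf x)\,B'(\mathbf x,\mathbf x)\,B'(\mathbf y,\mathbf y).$$

Lemma 1 and Corollary 1, used alternately, give

$$\#\mathrm{CSP}(\{A\})\le_T\#\mathrm{CSP}(\{B,B'\})\le_T\#\mathrm{CSP}(\{B\})\le_T\#\mathrm{CSP}(\mathcal F\cup\overline{\mathcal F})\le_T\#\mathrm{CSP}(\mathcal F).$$

By Theorem 2, it suffices to count independent sets with an oracle for #CSP($\{A\}$).

If row $\mathbf x$ or row $\mathbf y$ of $W$ is zero, then $A(\mathbf x,\mathbf y)=0$. Otherwise

$$A(\mathbf x,\mathbf y)=\frac{|B(\mathbf x,\mathbf y)|^2}{B(\mathbf x,\mathbf x)B(\mathbf y,\mathbf y)},$$

which is symmetric and depends only on the directions of the two rows. Write $\mathbf x\sim\mathbf y$ if the rows are nonzero and have the same direction. By Cauchy–Schwarz, $0\le A(\mathbf x,\mathbf y)\le1$, and the value is $1$ exactly when $\mathbf x\sim\mathbf y$. Let $\mu$ be the largest value of $A$ below $1$. Our assumption on $W$ gives $\mu>0$.

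Let $(V,E)$ be a graph with $n$ vertices. Introduce disjoint blocks $\mathbf p$, $\mathbf q$ and $\mathbf x_v$ $(v\in V)$ of $r$ variables each. The following five functions are defined by instances of #CSP($\{A\}$) on these variables:

$$P_1=A(\mathbf p,\mathbf q),\qquad P_2=\prod_{v\in V}A(\mathbf p,\mathbf x_v),\qquad P_3=\prod_{v\in V}A(\mathbf q,\mathbf x_v),$$

$$P_4=\prod_{uv\in E}A(\mathbf x_u,\mathbf x_v),\qquad P_5=\prod_{uv\in E}A(\mathbf p,\mathbf x_u)A(\mathbf p,\mathbf x_v).$$

By Lemma 2, for each $0\le j\le n$ we can compute the number $N_j$ of assignments with

$$P_1=\mu,\qquad P_2=\mu^j,\qquad P_3=\mu^{n-j},\qquad P_4=P_5\ne0.\tag{1}$$

Fix $\mathbf p,\mathbf q$ with $A(\mathbf p,\mathbf q)=\mu$. The product $A(\mathbf p,\mathbf x)A(\mathbf q,\mathbf x)$ equals $\mu$ if $\mathbf x\sim\mathbf p$ or $\mathbf x\sim\mathbf q$. For every other $\mathbf x$ it is at most $\mu^2<\mu$, by the choice of $\mu$. Since (1) implies $P_2P_3=\mu^n$, it forces each $\mathbf x_v$ to be equivalent to $\mathbf p$ or to $\mathbf q$.

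For any assignment of this kind, let $S=\{v:\mathbf x_v\sim\mathbf q\}$. Then $P_2=\mu^{|S|}$ and $P_3=\mu^{n-|S|}$. An edge with zero, one or two endpoints in $S$ contributes respectively $1,\mu,1$ to $P_4$, and $1,\mu,\mu^2$ to $P_5$. So (1) holds exactly when $S$ is an independent set of size $j$.

Let $i_j$ be the number of such sets, and let $w(\mathbf p)$ be the size of the $\sim$-class of $\mathbf p$. We have shown that

$$N_j=i_j\sum_{\mathbf p,\mathbf q:\,A(\mathbf p,\mathbf q)=\mu}w(\mathbf p)^{n-j}\,w(\mathbf q)^j.$$

The sum is positive and has a constant number of terms. Hence we can compute every $i_j$, and so the total number of independent sets. $\square$

## 5 The Mal'tsev Operation

*Proof of Lemma 6.* Call an operation $D^3\to D$ *good* if the support of every function in $\mathcal W^*$ is closed under it. The three projections $\pi_1,\pi_2,\pi_3$ are good.

Take one variable for each element of $D^3$, so that an assignment to these $d^3$ variables is an operation $\xi:D^3\to D$. For each operation $\psi$ that is not good, choose $W\in\mathcal W^*$ and $\mathbf u,\mathbf v,\mathbf w\in\operatorname{supp}W$ with $W(\psi(\mathbf u,\mathbf v,\mathbf w))=0$. The function

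$$\xi\mapsto\big|W(\xi(\mathbf u,\mathbf v,\mathbf w))\big|^2$$

comes from $W\overline W$ by substitution, so it lies in $\mathcal W^*$. It vanishes at $\psi$ and is positive at every good operation. Let $H\in\mathcal W^*$ be the product of these finitely many functions. Then $H$ is nonnegative, and its support is exactly the set of good operations.

Consider the disjoint sets of variables

$$U=\{(a,b,b):a,b\in D\},\qquad V=\{(a,a,b):a,b\in D,\ a\ne b\}.$$

Summing $H$ over all other variables gives a nonnegative matrix $M\in\mathcal W^*$, with rows indexed by $\alpha\in D^U$ and columns by $\beta\in D^V$. The entry $M(\alpha,\beta)$ is positive exactly when some good operation agrees with $\alpha$ on $U$ and with $\beta$ on $V$.

Now $\pi_2$ agrees with $\pi_3$ on $U$ and with $\pi_1$ on $V$. The three projections therefore show that

$$M(\pi_1|_U,\pi_1|_V)>0,\qquad M(\pi_3|_U,\pi_1|_V)>0,\qquad M(\pi_3|_U,\pi_3|_V)>0.$$

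By the first two inequalities, the rows $\pi_1|_U$ and $\pi_3|_U$ are not orthogonal, so they are proportional. The third then gives $M(\pi_1|_U,\pi_3|_V)>0$. Thus some good operation $\varphi$ agrees with $\pi_1$ on $U$ and with $\pi_3$ on $V$. These are the Mal'tsev identities, the case $a=b$ being covered by $U$.

Let $F\in\mathcal W(\mathcal F)\subseteq\mathcal W^*$. Distinct directions of its rows are orthogonal nonzero vectors in $\mathbb C^d$, which proves (a). The Orthogonality condition also shows that $\Omega_F$ is the support of

$$(\mathbf x,\mathbf x')\mapsto\sum_{a\in D}F(\mathbf x,a)\overline{F(\mathbf x',a)}.$$

This function lies in $\mathcal W^*$ and $\varphi$ is good, which proves (b). $\square$

## 6 Proof of Lemma 7

The operation $\varphi$ depends only on $\mathcal F$, so it can be built into the algorithm. Let $I$ have $n$ variables and $m$ constraints, and put $F=F_I$. We may assume $m,n\ge1$. Let $r\ge1$ bound the arities in $\mathcal F$.

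### 6.1 Stages

Imagine computing $Z(I)$ by multiplying in the constraints one at a time and then summing out the variables from last to first. This produces functions $G_0,\dots,G_{m+n}\in\mathcal W(\mathcal F)$. For $0\le k\le m$, the $n$-ary function $G_k$ is the product of the first $k$ constraints. The later ones are

$$G_{K_t}=F^{[t]},\qquad\text{where }K_t=m+n-t.$$

For each *stage* $k\in[m+n]$, we define a set $R_k$ of arguments of $G_k$ and a *pattern* $h_k(\mathbf z)$ for each $\mathbf z\in R_k$.

- If $k\le m$, then $R_k=\operatorname{supp}G_{k-1}$, and $h_k(\mathbf z)$ is the tuple of values that $\mathbf z$ gives to the arguments of the $k$-th constraint.
- If $k>m$, then $R_k=\{\mathbf z:G_{k-1}(\mathbf z,*)\ne\mathbf 0\}$, and $h_k(\mathbf z)$ is the direction of $G_{k-1}(\mathbf z,*)$.

In both cases, $R_k$ is the set of arguments of $G_k$ that extend to a tuple in $\operatorname{supp}G_{k-1}$. The stages have three properties.

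**(S1)** *Each stage has at most $d^r$ patterns.* This is clear for $k\le m$, and follows from (a) for $k>m$.

**(S2)** *The kernel of $h_k$ is closed.* For $k\le m$, the kernel consists of the pairs from the closed set $\operatorname{supp}G_{k-1}$ that agree in certain fixed positions, and $\varphi$ preserves such agreement. For $k>m$, the kernel is $\Omega_{G_{k-1}}$, which is closed by (b).

**(S3)** *There is a set $L_k$ of patterns with $\operatorname{supp}G_k=h_k^{-1}(L_k)$.* For $k\le m$, take the patterns on which the $k$-th constraint is nonzero. For $k>m$, take the directions whose entries have nonzero sum.

### 6.2 Labels

For $\mathbf x\in D^t$ and $1\le k\le K_t$, let $T_k(\mathbf x)$ be the type of $\mathbf x$ with respect to $h_k$. Order the pairs $(k,\mathbf v)$ first by the stage $k$, and then lexicographically by the encoding of the pattern $\mathbf v$. The *label* of $\mathbf x$ is

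$$\lambda(\mathbf x)=\max\{(k,\mathbf v):1\le k\le K_t,\ \mathbf v\in T_k(\mathbf x)\}.$$

The maximum exists because $R_1=D^n$. By (S1), there are at most $(m+n)d^r$ labels.

For $t=n$, the label is $(k,h_k(\mathbf x))$, where $k$ is the index of the first constraint that vanishes at $\mathbf x$, or $k=m$ if there is none. For $t<n$, we have $T_k(\mathbf x)=\bigcup_{a\in D}T_k(\mathbf x\circ a)$ for all $k\le K_{t+1}=K_t-1$. Therefore

$$\lambda(\mathbf x)=\begin{cases}\big(K_t,\ \text{the direction of }F^{[t+1]}(\mathbf x,*)\big)&\text{if }F^{[t+1]}(\mathbf x,*)\ne\mathbf 0,\\[2pt] \max_{a\in D}\lambda(\mathbf x\circ a)&\text{otherwise.}\end{cases}\tag{2}$$

In the second case the stage of the label is below $K_t$. So the label tells us whether the row $F^{[t+1]}(\mathbf x,*)$ is zero and, if it is not, gives its direction.

**Lemma 8.** *For each $t$, the tuples in $D^t$ with a given label form a closed set.*

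*Proof.* Let $\mathbf y\in D^t$ and $1\le k<K_t$. The type $T_{k+1}(\mathbf y)$ is nonempty exactly when $\mathbf y$ extends to a tuple in $\operatorname{supp}G_k$. By (S3),

$$T_{k+1}(\mathbf y)\ne\emptyset\iff T_k(\mathbf y)\cap L_k\ne\emptyset.\tag{3}$$

Suppose some $\mathbf x\in D^t$ has label $(k,\mathbf v)$. We claim that

$$\{\mathbf y\in D^t:\lambda(\mathbf y)=(k,\mathbf v)\}=\{\mathbf y\in D^t:\mathbf v\in T_k(\mathbf y)\}.\tag{4}$$

The left side is contained in the right by definition. Conversely, let $\mathbf v\in T_k(\mathbf y)$. By (S2) and Lemma 4(i), $T_k(\mathbf y)=T_k(\mathbf x)$, so $\mathbf v$ is the largest pattern in $T_k(\mathbf y)$. If $k=K_t$, this gives $\lambda(\mathbf y)=(k,\mathbf v)$. If $k<K_t$, then $T_{k+1}(\mathbf x)$ is empty, and (3), applied to both $\mathbf x$ and $\mathbf y$, shows that $T_{k+1}(\mathbf y)$ is empty. Repeated use of (3) shows that all later types of $\mathbf y$ are empty, so again $\lambda(\mathbf y)=(k,\mathbf v)$.

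This proves (4), and its right side is closed by Lemma 4(ii). $\square$

### 6.3 The Recursive Procedure

For each $t<n$ and each label $\ell$, we keep a table $\mathcal T[t,\ell]$ as in Lemma 3. The tables are shared by all calls. A table is created at its first insertion, so the labels need not be known in advance. We run the procedure of Figure 1 on the empty tuple.

---

$\mathsf{Eval}(\mathbf x)$, where $\mathbf x\in D^t$ and $0\le t\le n$

1. **if** $t=n$, compute $F(\mathbf x)$ and $\lambda(\mathbf x)$ from $I$ and **return** them
2. **if** an existing table $\mathcal T[t,(k,\mathbf v)]$ accepts $\mathbf x$ **then**
3. &emsp; **if** $k<K_t$, **return** $0$ and $(k,\mathbf v)$
4. &emsp; let $a$ be the first position with $v_a\ne0$, and call $\mathsf{Eval}(\mathbf x\circ a)$ to get $F^{[t+1]}(\mathbf x,a)$
5. &emsp; **return** $F^{[t+1]}(\mathbf x,a)\cdot\sum_{b\in D}v_b$ and $(k,\mathbf v)$
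6. **else**
7. &emsp; for each $a\in D$, call $\mathsf{Eval}(\mathbf x\circ a)$ to get $F^{[t+1]}(\mathbf x,a)$ and $\lambda(\mathbf x\circ a)$
8. &emsp; compute $\lambda(\mathbf x)$ by (2), and insert $\mathbf x$ into $\mathcal T[t,\lambda(\mathbf x)]$
9. &emsp; **return** $\sum_{a\in D}F^{[t+1]}(\mathbf x,a)$ and $\lambda(\mathbf x)$

Figure 1: The procedure $\mathsf{Eval}$

---

**Correctness.** We show that each call returns $F^{[t]}(\mathbf x)$ and $\lambda(\mathbf x)$, and that every tuple inserted into $\mathcal T[t,\ell]$ has label $\ell$. We use induction on the order in which calls finish. For line 1 and lines 7–9, both statements follow from the definitions and (2).

Suppose instead that a table accepts $\mathbf x$ in line 2. All tuples inserted into it so far have label $(k,\mathbf v)$, so Lemmas 8 and 3 give $\lambda(\mathbf x)=(k,\mathbf v)$. If $k<K_t$, the row $F^{[t+1]}(\mathbf x,*)$ is zero by (2). If $k=K_t$, the row equals $F^{[t+1]}(\mathbf x,a)\,\mathbf v$, because $v_a=1$. In both cases the procedure returns the sum of the row, which is $F^{[t]}(\mathbf x)$.

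In particular, $\mathsf{Eval}(\epsilon)$ returns $Z(I)$.

**Running time.** Say that a call *branches* if it reaches line 7. In such a call, $\mathbf x$ was rejected by every table of length $t$. The recursive calls change only tables of greater length, so the insertion in line 8 is permitted. There are at most $n(m+n)d^r$ tables. By Lemma 3, the number of branching calls is therefore at most

$$Q=n(m+n)d^r(1+nd^2).$$

A branching call makes $d$ recursive calls, and any other call makes at most one. The recursion tree thus has at most $1+dQ$ leaves. Its depth is at most $n$, so there are at most $(n+1)(1+dQ)$ calls.

Each call performs polynomially many table operations and field operations. Every value of every $G_k$ is a sum of at most $d^n$ products of at most $m$ fixed algebraic numbers, so its encoding has polynomial length. Every number the procedure handles is obtained from such values by a constant number of field operations. The total time is therefore polynomial.

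This proves Lemma 7 and completes the proof of Theorem 1. $\square$

## 7 The Three Conditions of Cai and Chen

This section is not needed for Theorem 1. It shows that our lemmas also give the criterion of [7]. The three conditions concern the functions $F\in\mathcal W(\mathcal F)$, with the last variable indexing the columns.

The first condition involves the *purification* $F'$ of $F$. All we use is that $F'=\chi\circ F$, up to a nonzero scalar that does not affect the condition, where $\chi$ is an injective homomorphism as in Corollary 1.

> **Block Orthogonality**: If two rows $\mathbf u,\mathbf v$ of a purification $F'$ have intersecting supports, then $|\mathbf v|=c|\mathbf u|$ entrywise for some $c>0$. Moreover, either they are dependent, or $\sum_{a:|u_a|=\nu}u_a\overline{v_a}=0$ for every $\nu>0$.
>
> **Type Partition**: For the map sending the index of each nonzero row of $F$ to its direction, the types of any two tuples of the same length are equal or disjoint.
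>
> **Mal'tsev**: A single Mal'tsev operation satisfies (b) of Lemma 6 for all $F$.

**Corollary 2** ([7]). *If $\mathcal F$ satisfies these three conditions, then #CSP($\mathcal F$) is solvable in polynomial time. Otherwise it is #P-hard.*

*Proof.* Suppose the conditions hold. Any two rows of $F'$ are dependent or orthogonal, so its rows have at most $d$ directions. Since $\chi$ is injective and multiplicative, an equation $u_av_b=u_bv_a$ holds for two rows of $F$ exactly when it holds for the corresponding rows of $F'$. So the rows of $F$ also have at most $d$ directions. This is (a), and Lemma 7 applies.

Conversely, suppose #CSP($\mathcal F$) is not #P-hard. Lemmas 5 and 6 give the Mal'tsev condition, and Lemma 4(i) then gives Type Partition.

By Lemma 1 and Corollary 1, #CSP($\{F'\}$) is not #P-hard either, so $\{F'\}$ satisfies the Orthogonality condition. Let $\mathbf u,\mathbf v$ be rows of $F'$ with intersecting supports. Applying the condition to $|F'|^2$ gives $|\mathbf v|=c|\mathbf u|$ for some $c>0$. If $\mathbf u,\mathbf v$ are independent, then for each $j\ge0$ so are the corresponding rows $(u_a|u_a|^{2j})_a$ and $c^{2j}(v_a|u_a|^{2j})_a$ of $F'|F'|^{2j}$. These rows are therefore orthogonal:

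$$\sum_{\nu>0}\nu^{4j}\sum_{a:|u_a|=\nu}u_a\overline{v_a}=0\qquad\text{for all }j\ge0.$$

This is a Vandermonde system, so every inner sum vanishes, and Block Orthogonality holds. $\square$

## 8 Conclusions

We derived the dichotomy for complex-weighted #CSP from one orthogonality condition. Adding conjugates to the language removes the need for purification and leads to a direct hardness reduction. Labeling the zero rows as well as the nonzero ones lets a single recursion handle both violated constraints and cancellation, with no witness functions computed in advance.

Like the conditions of [7], ours ranges over infinitely many gadgets. Liu and Meng [17] proved that the criterion of [7] is decidable, and the unweighted criterion is known to be in NP [11]. It would be interesting to know whether the Orthogonality condition leads to a similar bound for complex weights.

## References

[1] A. A. Bulatov. The complexity of the counting constraint satisfaction problem. *J. ACM* 60(5), 2013.

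[2] A. A. Bulatov. A dichotomy theorem for nonuniform CSPs. In *Proc. FOCS*, 2017.

[3] A. A. Bulatov, H. Chen and V. Dalmau. Learning intersection-closed classes with signatures. *Theoret. Comput. Sci.* 382(3), 2007.

[4] A. A. Bulatov and V. Dalmau. A simple algorithm for Mal'tsev constraints. *SIAM J. Comput.* 36(1), 2006.

[5] A. A. Bulatov and V. Dalmau. Towards a dichotomy theorem for the counting constraint satisfaction problem. *Inform. and Comput.* 205(5), 2007.

[6] A. A. Bulatov and M. Grohe. The complexity of partition functions. *Theoret. Comput. Sci.* 348, 2005.

[7] J.-Y. Cai and X. Chen. Complexity of counting CSP with complex weights. *J. ACM* 64(3), 2017. arXiv:1111.2384.

[8] J.-Y. Cai, X. Chen and P. Lu. Graph homomorphisms with complex values: A dichotomy theorem. *SIAM J. Comput.* 42(3), 2013.

[9] J.-Y. Cai, X. Chen and P. Lu. Nonnegative weighted #CSP: An effective complexity dichotomy. *SIAM J. Comput.* 45(6), 2016.

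[10] M. Dyer and C. Greenhill. The complexity of counting graph homomorphisms. *Random Structures Algorithms* 17, 2000.

[11] M. Dyer and D. Richerby. An effective dichotomy for the counting constraint satisfaction problem. *SIAM J. Comput.* 42(3), 2013.

[12] L. A. Goldberg, M. Grohe, M. Jerrum and M. Thurley. A complexity dichotomy for partition functions with mixed signs. *SIAM J. Comput.* 39(7), 2010.

[13] J. Guan, S. Shao and Z. Tang. A dichotomy for Boolean complex Holant problems with conjugate-closed signature sets. arXiv:2609.13132, 2026.

[14] R. E. Ladner. On the structure of polynomial time reducibility. *J. ACM* 22(1), 1975.

[15] V. Lagerkvist. A fast algorithm for Maltsev constraints. arXiv:2610.08207, 2026.

[16] J. Lin and H. Wang. The complexity of Boolean Holant problems with nonnegative weights. *SIAM J. Comput.* 47(3), 2018.

[17] C. Liu and B. Meng. From block orthogonality to decidability in complex-weighted counting CSP. arXiv:2608.14845, 2026.

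[18] L. G. Valiant. The complexity of enumeration and reliability problems. *SIAM J. Comput.* 8(3), 1979.

[19] D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM* 67(5), 2020.
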